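# A short proof of the existence of symmetric Beltrami fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerner proved that a flow of isometries of a compact oriented Riemannian 3-manifold preserves a curl eigenfield with non-zero eigenvalue, tangent to the boundary, whenever the boundary is non-empty or the generator is not harmonic. We give a one-page proof of the full theorem. We invert curl by one explicit formula, which commutes with all orientation-preserving isometries, and we write down an explicit non-zero invariant field. The proof also gives an orthonormal basis of invariant eigenfields. As complements, we show that dense linear flows on flat tori are the only exceptions to existence, and we prove the accompanying structure theorem without subanalytic geometry.

## 1. Statement and previous work

Let $(M,g)$ be a smooth compact oriented Riemannian 3-manifold, with possibly empty boundary. Vector fields are smooth up to the boundary unless we say otherwise. Killing fields are tangent to $\partial M$, so they generate flows of isometries. A *Beltrami field* is a field $X\not\equiv0$ with $\operatorname{curl}X=\lambda X$ for a constant $\lambda\neq0$.

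Call a field *normal* if its tangential part vanishes on $\partial M$. This is no condition if $\partial M=\emptyset$. Put
$$\mathcal V=\{\operatorname{curl}A:\ A\text{ is normal}\}.$$
This is the space $\mathcal V_n$ of [G1]. Its elements are tangent to $\partial M$: if $A^\flat$ pulls back to zero on $\partial M$, then so does $dA^\flat=\iota_{\operatorname{curl}A}\mathrm{vol}$.

For a set $S$ of isometries, let $\mathcal V^S$ be the space of $S$-invariant fields in $\mathcal V$. When $S$ is the flow of a Killing field $Y$, this is $\mathcal V^Y=\{X\in\mathcal V:[Y,X]=0\}$.

**Theorem 1.** *Let $Y$ be a Killing field.*

**(a)** *If $\mathcal V^Y\ne\{0\}$, then $\mathcal V^Y$ contains a Beltrami field. More generally, for any set $S$ of orientation-preserving isometries, the $L^2$-closure of $\mathcal V^S$ has an orthonormal basis of Beltrami fields belonging to $\mathcal V^S$.*

**(b)** *We have $\mathcal V^Y\neq\{0\}$ if $\partial M\ne\emptyset$, or if $M$ has a Killing field $Z$ with $\operatorname{curl}Z\not\equiv0$, or if $Y\equiv0$.*

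The first sentence of (a), together with (b), is Gerner's main theorem [G1, Theorem 2.1 and Proposition 2.3].

### Previous work

Obtaining Beltrami fields from a compact inverse of curl is Arnold's idea [A]. Yoshida and Giga [YG] constructed such an inverse on Euclidean domains, and Gerner [G2] did so on manifolds with boundary. Cantarella [C] proved the existence of symmetric Beltrami fields for rotations in $\mathbb R^3$.

The only proof of the general theorem that I know is the one in [G1]. It passes through eight lemmas and corollaries and uses the Hodge–Morrey–Friedrichs decomposition. It inverts curl into an auxiliary space of potentials and then projects back. At each stage it recovers the symmetry by showing that a Lie bracket is harmonic and must vanish. A further argument passes the symmetry to $L^2$-limits.

More recently, Peralta-Salas, Perrella and Pfefferlé [PPP] split curl eigenspaces into symmetric and antisymmetric parts. In that spirit one could deduce (a) by projecting onto eigenspaces. That route presupposes the spectral theorem for curl on $\mathcal V$, with regularity up to the boundary, and it does not give (b). We do not assume this spectral theorem. It is the case $S=\emptyset$ of what we prove.

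### What is new

The main contribution is the proof in Section 3, which makes two changes.

1. We start from the formula $K=\operatorname{curl}\circ\,G$, where $G$ solves the Poisson equation with relative boundary conditions. Compactness, regularity and invariance can all be read off this formula. No Hodge decomposition, auxiliary space, projection or Lie bracket occurs in the proof of (a).
2. In the boundary case of (b) we use the explicit potential $\rho Y$, where $\rho$ is a function of the distance to the boundary. In [G1] this step requires solving $\operatorname{curl}B=Y$ and proving that $B$ is symmetric.

On closed manifolds, $K$ is the classical Biot–Savart operator (compare [V]). On $\mathcal V^Y$ it agrees with the operator constructed in [G1]. That paper also uses $G$, but only in its final regularity step.

The method also gives a sharp form of the theorem, which I have not seen elsewhere. One flow of the exceptional type appears in [G1, Example 2.5].

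**Theorem 2.** *Let $M$ be connected and let $Y\not\equiv0$ be a Killing field. Exactly one of the following holds.*

1. *$M$ is a flat torus and $Y$ is a constant field with dense orbits. No Beltrami field commutes with $Y$.*
2. *The eigenvalues of the Beltrami fields in $\mathcal V^Y$ are unbounded above and below.*

## 2. Standard tools

Write $(\cdot,\cdot)$ for the $L^2$ product. Stokes' theorem for $A^\flat\wedge B^\flat$ gives
$$(\operatorname{curl}A,B)=(A,\operatorname{curl}B)\qquad\text{if $A$ or $B$ is normal.}\tag{1}$$
In particular, *a normal curl-free field is orthogonal to every curl.*

For a Killing field $Y$, Cartan's formula $\mathcal L_YA^\flat=d\iota_YA^\flat+\iota_YdA^\flat$ reads
$$[Y,A]=\nabla\big(g(A,Y)\big)-Y\times\operatorname{curl}A.\tag{2}$$

We use the Rellich and Sobolev embedding theorems, the spectral theorem for compact self-adjoint operators, and the textbook solution of the Poisson equation for the Hodge Laplacian.

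**The Poisson equation** ([S, Theorems 2.2.4–2.2.6]; [T, Chapter 5, §§8–9]). *Let $\mathcal H$ be the space of normal fields with zero curl and zero divergence. For every $v\in L^2$ orthogonal to $\mathcal H$, there is a unique $u=Gv\in H^2$ orthogonal to $\mathcal H$ such that*
$$\operatorname{curl}\operatorname{curl}u-\nabla\operatorname{div}u=v,\qquad u\text{ is normal},\qquad(\operatorname{div}u)|_{\partial M}=0.\tag{3}$$
*If $v\in H^k$ with $k\ge0$, then $Gv\in H^{k+2}$ and $\|Gv\|_{H^{k+2}}\le C_k\|v\|_{H^k}$.*

This statement involves neither symmetries nor eigenfields. All of these tools are also used in [G1].

## 3. Proof of Theorem 1

### Part (a)

Define $K=\operatorname{curl}\circ\,G$ on $\mathcal H^\perp\subset L^2$. It is bounded from $H^k$ to $H^{k+1}$, so it is compact as an operator into $L^2$. By uniqueness in (3), it commutes with every orientation-preserving isometry. By (1) we have $\mathcal V\subset\mathcal H^\perp$. For $v\in\mathcal V$ the field $Gv$ is smooth and normal, so $Kv\in\mathcal V$. Hence $K$ maps $\mathcal V^S$ into itself.

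*$K$ inverts curl on $\mathcal V$.* Let $v=\operatorname{curl}A$ with $A$ normal. Equation (3) says that
$$\operatorname{curl}(Kv-A)=\nabla\operatorname{div}Gv.$$
The left side is a curl. The right side is curl-free, and it is normal because $\operatorname{div}Gv$ vanishes on $\partial M$. By (1) the two sides are orthogonal, so both are zero. Thus
$$\operatorname{curl}Kv=v.\tag{4}$$

*$K$ is symmetric on $\mathcal V$.* Let also $w=\operatorname{curl}B$ with $B$ normal. By (1) and (4),
$$(Kv,w)=(\operatorname{curl}Kv,B)=(\operatorname{curl}A,B).\tag{5}$$
By (1) again, the last expression is symmetric in $A$ and $B$.

*Conclusion.* It follows that $K$ is a compact self-adjoint operator on the $L^2$-closure $E$ of $\mathcal V^S$. Since $\operatorname{curl}\circ K$ is $L^2$-bounded, (4) holds on $E$, so $K$ is injective there. By the spectral theorem, $E$ has an orthonormal basis of fields $X$ satisfying
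$$X=\lambda KX,\qquad\lambda\in\mathbb R\setminus\{0\}.$$
Since $K$ gains one derivative, each such $X$ lies in every $H^k$ and is therefore smooth. Then $X=\operatorname{curl}(\lambda GX)$ belongs to $\mathcal V$, and (4) gives $\operatorname{curl}X=\lambda X$. Finally, every element of $E$ is $S$-invariant, because isometries act continuously on $L^2$. ∎

### Part (b)

The flow of $Y$ commutes with curl. So it suffices to find a normal field $A$ with $[Y,A]=0$ and $\operatorname{curl}A\not\equiv0$. We may work on one component where the hypothesis holds and extend by zero. Assume therefore that $M$ is connected.

If $Y\equiv0$, take any field that is supported in the interior and has non-zero curl. From now on let $Y\not\equiv0$.

*Suppose $\partial M\neq\emptyset$.* Let $\rho=\chi(\operatorname{dist}(\cdot,\partial M))$, where $\chi$ is smooth, $\chi(0)=0$, $\chi>0$ on $(0,\infty)$ and $\chi=1$ on $[\varepsilon,\infty)$. For small $\varepsilon$ the function $\rho$ is smooth, and it is invariant under all isometries. So $A=\rho Y$ is normal and commutes with $Y$. By (2),
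$$Y\times\operatorname{curl}A=\nabla(\rho|Y|^2).$$
The function $\rho|Y|^2$ vanishes on $\partial M$ but not identically. Hence $\operatorname{curl}A\not\equiv0$.

*Suppose $\partial M=\emptyset$.* If $\operatorname{curl}Y\not\equiv0$, take $A=Y$. Otherwise take $A=Z$. Formula (2), applied to the Killing field $Z$, gives $[Z,Y]=\nabla(g(Y,Z))$. A bracket of divergence-free fields is divergence-free. So $g(Y,Z)$ is harmonic, hence constant, and $[Z,Y]=0$. ∎

This completes the proof of the main theorem. The rest of the paper contains complements.

**Remark (several symmetries).** Let $Y_1,\dots,Y_N$ be Killing fields with $[Y_1,Y_j]=0$ for all $j$. Suppose that $\operatorname{curl}Y_1\not\equiv0$, or that $Y_1\not\equiv0$ on some component with boundary. The potential $\rho Y_1$ or $Y_1$ used above is invariant under all $N$ flows. So (a) gives a Beltrami field in $\mathcal V$ commuting with every $Y_j$.

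This is [G1, Corollary 2.6], with the non-vanishing of $Y_1$ made explicit. That condition cannot simply be dropped. On a Euclidean ball, take $Y_1=0$ and let $Y_2,Y_3,Y_4$ generate the rotations. Every invariant field is then radial, hence curl-free.

## 4. Proof of Theorem 2

We use two classical facts [K, Chapters I–II]. The isometry group of a closed Riemannian manifold is a compact Lie group. A Killing field $Y\not\equiv0$ on a connected manifold is non-zero on a dense set.

Suppose $Y$ is a constant field with dense orbits on a flat torus. A field commuting with $Y$ has components that are constant along a dense orbit. It is therefore constant, and its curl is zero. From now on we exclude this case.

*There is a smooth function $\rho\geq0$ with $Y\rho=0$ that is non-constant, has a zero, and vanishes on $\partial M$.* If $\partial M\ne\emptyset$, use the function from Section 3. Otherwise, the closure of the flow of $Y$ in the isometry group is a torus $\mathbb T$. If $\mathbb T$ acted transitively, it would act freely, since it is abelian and acts effectively. Then $M$ would be $\mathbb T$ with a translation-invariant metric, and $Y$ would generate a dense subgroup. This is the excluded case. So we can take a non-negative bump function supported away from one $\mathbb T$-orbit and average it over $\mathbb T$.

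Now consider the functions $f=\chi\circ\rho$ with $\chi\in C_c^\infty((0,\max\rho))$. They form an infinite-dimensional space. Each field $A_f=Y\times\nabla f$ is invariant under the flow of $Y$ and vanishes on $\partial M$. Since $\operatorname{div}Y=0$ and $[Y,\nabla f]=0$, the identity
$$\operatorname{curl}(U\times W)=(\operatorname{div}W)U-(\operatorname{div}U)W-[U,W]$$
gives
$$v_f:=\operatorname{curl}A_f=(\operatorname{div}\nabla f)\,Y\in\mathcal V^Y.$$
If $v_f=0$, then $f$ is harmonic. As $f$ vanishes on $\partial M$ and has a zero, this forces $f=0$. So the fields $v_f$ form an infinite-dimensional space. Since $v_f$ is pointwise orthogonal to $A_f$, (5) gives
$$(Kv_f,v_f)=(v_f,A_f)=0.$$

Suppose that only finitely many fields in the basis of Theorem 1(a) had $\lambda>0$. Some $v_f\neq0$ would be orthogonal to all of them, and expanding it in the basis would give $(Kv_f,v_f)<0$. This is a contradiction. The same argument applies to $\lambda<0$. So each sign occurs infinitely often, and $|\lambda|\to\infty$ along the basis because $K$ is compact. ∎

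Fields of the forms $fY$ and $Y\times\nabla f$ are familiar from the Chandrasekhar–Kendall ansatz [CK]. They are used in [G1, Appendix A] when $\operatorname{curl}Y$ is a constant multiple of $Y$. We use them only as trial fields, so we need no condition on $\operatorname{curl}Y$.

## 5. The structure theorem

We also prove the companion result [G1, Theorem 2.7]. As in [G1], the dynamical argument is Arnold's [AK, Chapter II, §1]. We replace the theory of semianalytic and subanalytic sets by an elementary lemma, whose second assertion is due to J. and V. Souček [SS].

**Lemma.** *Let $f$ be a real analytic function on a connected analytic manifold without boundary. If $f$ is non-constant, then its critical set and each of its level sets lie in a countable union of connected analytic hypersurfaces. In all cases, $f$ has at most countably many critical values.*

*Proof.* Let $f$ be non-constant, and cover the manifold by countably many connected charts. In each chart, the set in question lies in the zero set of an analytic function $h\not\equiv0$, namely a suitable $\partial_jf$ or $f-c$. At each of its zeros, $h$ vanishes to finite order. So that point lies on one of the hypersurfaces
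$$\{\partial^\alpha h=0,\ d(\partial^\alpha h)\neq0\}.$$
These have countably many components in total, which proves the first assertion.

The second assertion is trivial for constant $f$, and in particular in dimension $0$. Otherwise, every critical point of $f$ is a critical point of its restriction to one of countably many connected analytic hypersurfaces. Induction on the dimension finishes the proof. ∎

**Theorem 3** (Gerner). *Let $M$ be connected. Let $Y$ be a Killing field and $X$ a Beltrami field tangent to $\partial M$, with $[X,Y]=0$ and $X\times Y\not\equiv0$. Suppose that $M$, $g$, $X$ and $Y$ are real analytic in the interior. Then there is a compact, $X$-invariant, countably 2-rectifiable set $\Gamma\supseteq\partial M$ with the following properties.*

1. *$M\setminus\Gamma$ is a disjoint union of analytically embedded $X$-invariant tori.*
2. *On each torus, the orbits of $X$ are either all dense, or all non-constant and closed with a common period.*
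3. *For each such torus $T$, the component $U$ of $M\setminus\Gamma$ containing $T$ is open and $X$-invariant. There is a diffeomorphism $\psi:(-\varepsilon_1,\varepsilon_2)\times T\to U$ with $\psi(0,\cdot)=\mathrm{id}$ that maps each $\{t\}\times T$ onto one of the tori.*

*Proof.* Let $f=g(X,Y)$. By (2), $\nabla f=\lambda\,Y\times X$. So $f$ is a non-constant first integral of $X$ and $Y$. Its gradient is normal, so $f$ is constant on each boundary component.

The set $C=f(\partial M\cup\{df=0\})$ is compact, and it is countable by the lemma. Put $\Gamma=f^{-1}(C)$. This set is compact, is $X$-invariant and contains $\partial M$. By the lemma it lies in a countable union of smooth surfaces, so it is countably 2-rectifiable.

Let $c\in f(M)\setminus C$, and let $T$ be a component of $f^{-1}(c)$. It is a closed analytic surface in the interior. The fields $X$ and $Y$ are tangent to $T$, commute, and are pointwise independent there. Their flows therefore give a transitive, locally free action of $\mathbb R^2$ on $T$. This identifies $T$ with $\mathbb R^2$ modulo a lattice, and $X$ with a non-zero constant field. Properties 1 and 2 follow.

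Let $(a,b)$ be the component of $\mathbb R\setminus C$ containing $c$. It is bounded, because $\min f$ and $\max f$ lie in $C$. The set $W=f^{-1}((a,b))$ is open and closed in $M\setminus\Gamma$, and $f:W\to(a,b)$ is a proper submersion. The flow of $\nabla f/|\nabla f|^2$ increases $f$ at unit speed. It therefore gives a diffeomorphism
$$(a-c,\,b-c)\times f^{-1}(c)\to W$$
that takes slices onto level sets. Restricting to $T$ gives $\psi$. Finally, $U$ is invariant because it is a union of invariant tori. ∎

**Remark** (compare [G1, Lemma 2.9]). If $M$ is connected, $\partial M\neq\emptyset$ and $Y\not\equiv0$, then every Beltrami field $X\in\mathcal V^Y$ satisfies $X\times Y\not\equiv0$.

Indeed, $X-\lambda KX$ lies in $\mathcal V$ and is curl-free, so it is zero by (1). Thus $X=\operatorname{curl}A$, where $A=\lambda GX$ is normal and commutes with $Y$. Suppose $X\times Y\equiv0$. By (2), $g(A,Y)$ is constant, and it vanishes on $\partial M$. Hence $g(A,X)=0$ on the dense set where $Y\ne0$. By (1), $\|X\|_{L^2}^2=\lambda(A,X)=0$, a contradiction.

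## References

[A] V. I. Arnold, The asymptotic Hopf invariant and its applications, *Selecta Math. Soviet.* 5 (1986), 327–345 (Russian original 1974).

[AK] V. I. Arnold and B. A. Khesin, *Topological Methods in Hydrodynamics*, Springer, 1998.

[C] J. Cantarella, *Topological Structure of Stable Plasma Flows*, PhD thesis, University of Pennsylvania, 1999.

[CK] S. Chandrasekhar and P. C. Kendall, On force-free magnetic fields, *Astrophys. J.* 126 (1957), 457–460.

[G1] W. Gerner, Existence and structure of symmetric Beltrami flows on compact 3-manifolds, arXiv:2006.14507. Numbering refers to the arXiv text.

[G2] W. Gerner, Existence and characterisation of magnetic energy minimisers on oriented, compact Riemannian 3-manifolds with boundary in arbitrary helicity classes, arXiv:1907.05727.

[K] S. Kobayashi, *Transformation Groups in Differential Geometry*, Springer, 1972.

[PPP] D. Peralta-Salas, D. Perrella and D. Pfefferlé, Asymmetry of curl eigenfields solving Woltjer's variational problem, arXiv:2506.21243.

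[S] G. Schwarz, *Hodge Decomposition: A Method for Solving Boundary Value Problems*, Lecture Notes in Mathematics 1607, Springer, 1995.

[SS] J. Souček and V. Souček, Morse–Sard theorem for real-analytic functions, *Comment. Math. Univ. Carolinae* 13 (1972), 45–51.

[T] M. E. Taylor, *Partial Differential Equations I: Basic Theory*, 2nd ed., Springer, 2011.

[V] T. Vogel, On the asymptotic linking number, *Proc. Amer. Math. Soc.* 131 (2003), 2289–2297.

[YG] Z. Yoshida and Y. Giga, Remarks on spectra of operator rot, *Math. Z.* 204 (1990), 235–245.
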